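# Koszul duality for unbounded homotopy categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U$ be a PBW deformation of a Koszul algebra $A$, with dual curved dg-algebra $B=(A^!,d,c)$. For $c=0$, Fløystad proved that the Koszul functors become equivalences on certain quotients of the homotopy categories. We prove that no quotient is needed, for any curvature, if $A$ or $A^!$ is noetherian with a balanced dualizing complex. This covers every commutative Koszul algebra. For arbitrary $A$ and $c$ we prove an equivalence modulo smaller null systems than his. Finally, a Koszul algebra with three generators shows that some quotient is necessary in general. This answers a question of Fløystad.

## 1. Introduction

### Setting

Let $k$ be a field. Koszul algebras are connected and finitely generated. Let $A$ be a Koszul algebra and $U$ a PBW deformation of it, that is, a filtered algebra $k=U_{\le0}\subset U_{\le1}\subset\cdots$ with $\operatorname{gr}U=A$. By a theorem of Positselski, $B=A^!$ is then a curved dg-algebra $(B,d,c)$.

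Fløystad [F1, §2] constructs functors $F$ and $G$ between left curved dg-modules (cdg-modules) over $B$ and complexes of left $U$-modules. As graded modules, $FN=U\otimes N$ and $GM=\operatorname{Hom}_k(B,M)$. There is a natural isomorphism of complexes
$$\operatorname{Hom}_U(FN,M)\cong\operatorname{Hom}_B(N,GM).\tag{1}$$

Let $K(\operatorname{Proj}U)$ be the homotopy category of all complexes of projective left $U$-modules. Let $K(\operatorname{Inj}B)$ be the homotopy category of cdg-modules that are injective as graded $B$-modules. Since $FN$ is free and $GM$ is cofree, we have adjoint triangle functors
$$F:K(\operatorname{Inj}B)\rightleftarrows K(\operatorname{Proj}U):G.\tag{2}$$

In the *graded setting*, $U=A$, $d=0$ and $c=0$, and all objects carry an additional $\mathbb Z$-grading, preserved by all maps. Then (2) relates complexes of injective graded $A^!$-modules to complexes of projective graded $A$-modules [F1, §3.2].

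### Previous results

* Beilinson, Ginzburg and Soergel [BGS] obtained a derived equivalence in the graded setting, under boundedness conditions.
* The main theorem of [F1] treats unbounded complexes when $c=0$. It gives an equivalence after dividing each side by the acyclic objects whose image under $F$ or $G$ is also acyclic.
* Positselski [P1, P2], extending work of Lefèvre-Hasegawa and Keller, identified the derived category $D(U)$ with a coderived category of comodules, for any curvature.
* Bellamy, Castellan and Goodbody [BCG, Theorems 1.1 and 1.2] proved, for any curvature, that $D(U)\simeq K(\operatorname{Inj}B)/\mathcal N$. Here $\mathcal N$ consists of the $I$ with $\operatorname{Hom}_B(k,I)$ acyclic. They show that $\mathcal N=0$ if $A$ has finite global dimension, that is, if $\dim_kA^!<\infty$.
* Bouhada [Bo] proved a bounded graded duality for arbitrary Koszul algebras, using modules with a linear or colinear truncation.

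Several of these works allow more general base rings than a field.

In [F2, §1.5], Fløystad records that the graded version of (2) is an equivalence if $A$ or $A^!$ is finite-dimensional. He raises the question whether it is always an equivalence. I know of no earlier answer, even for commutative $A$.

### New results

A graded module $N$ over a Koszul algebra has *finite regularity* if it is finitely generated and
$$\operatorname{reg}N=\sup\{j-s:\operatorname{Tor}_s(k,N)\text{ is nonzero in degree }j\}<\infty .$$
Let $\mathcal R$ be the class of cdg-modules that have finite regularity as graded $B$-modules. For $\mathcal S\subseteq\mathcal R$, define thick subcategories
$$\begin{aligned}
\mathcal S^\perp&=\{I\in K(\operatorname{Inj}B):\operatorname{Hom}_B(N,I)\text{ is acyclic for all }N\in\mathcal S\},\\
(F\mathcal S)^\perp&=\{P\in K(\operatorname{Proj}U):\operatorname{Hom}_U(FN,P)\text{ is acyclic for all }N\in\mathcal S\}.
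\end{aligned}$$

**Theorem A.** *For every $A$, every $U$ and every $\mathcal S\subseteq\mathcal R$, the functors $F$ and $G$ induce inverse equivalences*
$$K(\operatorname{Inj}B)/\mathcal S^\perp\simeq K(\operatorname{Proj}U)/(F\mathcal S)^\perp .$$

The choice $\mathcal S=\{k\}$ gives the equivalence of [BCG]. When $c=0$, the choice $\mathcal S=\{k,B\}$ gives the main theorem of [F1], in its free and cofree form [F1, §5]. Both are therefore quotients of the equivalence for $\mathcal S=\mathcal R$.

Call a connected graded algebra *balanced* if it is noetherian on both sides and has a balanced dualizing complex. Examples are finite-dimensional algebras, finitely generated commutative algebras, noetherian PI algebras, and graded quotients of noetherian Artin–Schelter Gorenstein algebras [AZ, §8], [VdB].

**Theorem B.** *Suppose that $A$ or $A^!$ is balanced. Then for every PBW deformation $U$, with any curvature, $F$ and $G$ are inverse equivalences*
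$$K(\operatorname{Inj}B)\simeq K(\operatorname{Proj}U).$$
*The same holds in the graded setting.*

This equivalence restricts to one between cofree and free objects, since $G$ and $F$ take values there. Already for $k[x,y]/(y^2)$ it retains objects that vanish in the categories of [F1] and [BCG]. We show this in Example 5.4, which also answers the Problem in [F1, §5.3] negatively.

**Theorem C.** *The algebra*
$$A=k\langle x,y,z\rangle/(yx-xy,\ zx,\ y^2,\ yz,\ zy,\ z^2)$$
*is Koszul, left noetherian and PI. For $U=A$, the complex of free left modules*
$$0\to A\xrightarrow{\cdot a}A\xrightarrow{\cdot a}A\xrightarrow{\cdot a}\cdots,\qquad a=x(y+z),$$
*is not a homotopy retract of $FN$ for any dg-module $N$. Hence (2) is not an equivalence, in either the graded or the ungraded setting.*

So Fløystad's question has a negative answer. Moreover, the noetherian PI case of Theorem B does not extend to left noetherian PI algebras. The last result shows that regularity is intrinsic to the problem.

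**Theorem D.** *For a right noetherian Koszul algebra $A$, the following are equivalent.*

1. *Every finitely generated graded right $A$-module has finite regularity.*
2. *The functor $G$ in (2) is fully faithful for every PBW deformation $U$.*
3. *The functor $G$ in (2) is fully faithful for $U=A$.*

The main difficulty in Theorem B is that only one of the two algebras is assumed noetherian. The other may have finitely generated modules of infinite regularity. In Section 4 we use local cohomology over the balanced algebra to build these modules from modules of finite regularity.

## 2. Preliminaries

We write $N^q$ for the degree $q$ part of a graded module. Complexes of graded modules are indexed homologically, by lower indices. We put
$$\tau_{\le m}Y=(0\to\operatorname{coker}\partial_{m+1}\to Y_{m-1}\to Y_{m-2}\to\cdots).$$
This is a quotient of $Y$. The functor $\tau_{\le m}$ preserves quasi-isomorphisms and filtered colimits.

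A graded module is *admissible* if it is bounded below and has finite-dimensional graded pieces. The formula for $\operatorname{reg}$ also defines the regularity of a bounded complex of admissible modules. An admissible module with $\operatorname{reg}<\infty$ is finitely generated.

### 2.1. Koszul complexes

Let $\Lambda,\Delta$ be dual Koszul algebras, with dual bases $x_i\in\Lambda_1$ and $\xi_i\in\Delta_1$. As in [F1], the convention is that $\sum x_ix_j\otimes\xi_j\xi_i=0$.

For an admissible left $\Delta$-module $N$ and an admissible right $\Lambda$-module $M$, define complexes of free modules by
$$\begin{aligned}
C_\Delta(N)_q&=(N^q)^*\otimes\Lambda(-q),&\partial(\varphi\otimes u)&=\sum\varphi\xi_i\otimes x_iu,\\
C_\Lambda(M)_q&=\Delta(-q)\otimes(M^q)^*,&\partial(b\otimes\psi)&=\sum b\xi_i\otimes x_i\psi .
\end{aligned}$$
Both functors are exact and contravariant. We extend them to complexes $X$ by direct sum totalization, placing $C(X_p)_q$ in degree $q-p$. We use three standard facts; see [BGS, §2], [PP, Chapter 2] and [Ya].

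**(K1)** For a bounded complex $X$ of admissible modules, $H_r(CX)^{r+s}$ is dual to the degree $r+s$ part of the $s$-th Tor of $X$ with $k$. This follows by computing Tor with the Koszul resolution of $k$. In particular, $C$ preserves quasi-isomorphisms of such complexes, and
$$\operatorname{reg}X=\sup\{r:H_r(CX)\neq0\}.$$

**(K2)** The complex $C_\Lambda C_\Delta(N)$ is the two-sided Koszul resolution of $N$. Its term in degree $s\ge0$ is $\Delta\otimes\Lambda_s^*\otimes N$.

**(K3)** Let $Y$ be a complex of finitely generated graded free right $\Lambda$-modules, with $Y_q$ generated in degree $q$ and zero for $q\ll0$. Then $Y=C_\Delta(N)$ for an admissible $N$. Indeed, $\partial^2=0$ expresses exactly the quadratic relations of $\Delta$.

### 2.2. Homogenization

We handle the curvature by a construction of Positselski [P2]. Let $x_1,\dots,x_v\in U_{\le1}$ be the lifts of a basis of $A_1$ used to define $(B,d,c)$. Let $\xi_1,\dots,\xi_v\in B_1$ be the dual basis. By [F1, §1.2],
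$$\sum_{i,j\ge1}x_ix_j\otimes\xi_j\xi_i+\sum_{i\ge1}x_i\otimes d\xi_i+1\otimes c=0.\tag{3}$$

Let $R=\bigoplus_nU_{\le n}t^n$ be the Rees algebra. The element $t$ is a central non-zero-divisor of degree one, and $R/(t)=A$. Hence $R$ is Koszul [PP, Chapter 2, §5].

Let $E=B\oplus B\xi_0=B\oplus\xi_0B$ be the graded algebra with $\deg\xi_0=1$ and
$$\xi_0b-(-1)^{|b|}b\xi_0=db,\qquad \xi_0^2=c.$$
Graded left $E$-modules are the same as cdg-modules, with $\xi_0$ acting as the differential.

Put $x_0=1\in U$. Then (3) reads $\sum_{i,j\ge0}x_ix_j\otimes\xi_j\xi_i=0$, which gives a surjection $R^!\to E$. Both algebras have Hilbert series $(1+z)H_B(z)$, so $E=R^!$. In this notation the differential of $FN$ is
$$u\otimes n\mapsto\sum_{i\ge0}ux_i\otimes\xi_in .$$

For a graded right $R$-module $M$, let $\overline M=M/M(t-1)$, a right $U$-module. It is the degree zero part of $M[t^{-1}]$. So $M\mapsto\overline M$ is exact, preserves direct sums and kills finite-dimensional modules. Every finitely generated right $U$-module is $\overline M$ for a finitely generated $M$ without $t$-torsion: take the Rees module of a good filtration.

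For an admissible cdg-module $N$, the definitions give
$$\overline{C_E(N)}=\operatorname{Hom}_U(FN,U),\qquad C_E(N)/C_E(N)t=C_B(N).\tag{4}$$
The second equality, the long exact sequence for multiplication by $t$, and (K1) give
$$\operatorname{reg}_BN\le\operatorname{reg}_EN+1.\tag{5}$$
Thus every $E$-module of finite regularity belongs to $\mathcal R$.

### 2.3. Results quoted

Let $\Lambda$ be a noetherian connected graded algebra. Write $\mathfrak m=\Lambda_{>0}$, and let $H^i_{\mathfrak m}$ be the derived functors of the torsion functor $\Gamma_{\mathfrak m}$.

**(B1)** ([VdB, Theorem 6.3], [AZ, §3].) The algebra $\Lambda$ is balanced if and only if the following hold on both sides. The functor $\Gamma_{\mathfrak m}$ has finite cohomological dimension, and $H^i_{\mathfrak m}(M)^{\ge l}$ is finite-dimensional for all finitely generated $M$ and all $i,l$.

**(B2)** ([AZ, Theorems 8.3 and 8.8, Corollary 8.4].) A connected graded algebra is balanced if its quotient by a central homogeneous element of positive degree is balanced. It is also balanced if it is a finite module on both sides over a balanced graded subalgebra. Thus $R$ is balanced if $A$ is, and $E$ is balanced if $A^!$ is.

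**(B3)** (Jørgensen [J1, Theorem 2.5], extending Avramov–Eisenbud [AE].) If $\Lambda$ is balanced and Koszul, and $X$ is a bounded complex of finitely generated graded modules, then
$$\operatorname{reg}X\le\operatorname{CMreg}X:=\sup\{i+l:H^i_{\mathfrak m}(X)^l\ne0\}<\infty .$$

We also use a theorem valid over any ring.

**(N)** (Neeman [Ne, Theorem 8.6 and Remark 2.15].) An exact complex of projective modules with flat modules of cycles is contractible.

In particular, $P\in K(\operatorname{Proj}U)$ is contractible if $L\otimes_UP$ is acyclic for every finitely generated right module $L$. Indeed, the same then holds for all $L$ by taking filtered colimits, so $P$ is exact with flat cycles.

## 3. Proof of Theorem A

**Proposition 3.1.** *For $N\in\mathcal R$ and $I\in K(\operatorname{Inj}B)$, the map*
$$F:\operatorname{Hom}_B(N,I)\to\operatorname{Hom}_U(FN,FI)$$
*is a quasi-isomorphism.*

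*Proof.* Write $\mathcal H=\operatorname{Hom}_U(FN,FI)$ and $Y=\operatorname{Hom}_U(FN,U)$, so that $Y_q=(N^q)^*\otimes U$. An element $f\in\mathcal H^n$ is a family of elements $f_q\in Y_q\otimes I^{q+n}$. The differential is
$$(Df)_q=d_{FI}f_q-(-1)^n\partial f_{q+1}.\tag{6}$$

Define the *order* of an element of $(N^q)^*\otimes U\otimes I^p$ using the filtration of $U$. Both $d_{FI}$ and $\partial$ raise order by at most one. So the families of bounded order form a subcomplex $\mathcal H_b$. Since each $U_{\le a}$ is finite-dimensional, we have
$$\operatorname{Hom}_B(N,I)\subset\mathcal H_b=U\otimes\operatorname{Hom}_k(N,I)\subset\mathcal H .$$
We show that both inclusions are quasi-isomorphisms.

*Step 1: $\mathcal H/\mathcal H_b$ is acyclic.* Fix an integer $e\ge\operatorname{reg}_BN$. We first prove the following claim.

$(*)$ Let $q>e$ and $a\ge0$. If $y\in Y_q\otimes I^p$ and $\partial y$ has order at most $a+1$, then $y-\partial z$ has order at most $a$ for some $z\in Y_{q+1}\otimes I^p$.

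Suppose that $y$ has order greater than $a$. Then its leading term is a cycle of $C_B(N)\otimes I^p$, and by (K1) it is a boundary. Subtracting the boundary of a lift lowers the order of $y$ without changing $\partial y$. Repeating this proves $(*)$.

Now let $f\in\mathcal H^n$ with $Df\in\mathcal H_b$. Choose $a\ge0$ bounding the orders of all $(Df)_q$ and of the finitely many nonzero $f_q$ with $q\le e$.

Suppose that $q\ge e$ and that $f_i$ has order at most $a$ for all $i\le q$. By (6), $\partial f_{q+1}$ has order at most $a+1$. By $(*)$ there is $g\in\mathcal H^{n-1}$, with only the component $g_{q+2}$ nonzero, such that $(f-Dg)_{q+1}$ has order at most $a$. Replacing $f$ by $f-Dg$ changes neither $Df$ nor the $f_i$ with $i\le q$.

Do this for $q=e,e+1,\dots$. The successive elements $g$ lie in distinct factors of the product $\mathcal H^{n-1}$, so they have a sum $\tilde g$. For the original $f$ we obtain $f-D\tilde g\in\mathcal H_b$.

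*Step 2: $\mathcal H_b/\operatorname{Hom}_B(N,I)$ is acyclic.* On leading terms, $D$ induces the map
$$\sigma:A_s\otimes\operatorname{Hom}^n_k(N,I)\to A_{s+1}\otimes\operatorname{Hom}^{n+1}_k(N,I),$$
$$\sigma(u\otimes\varphi)=\sum_{i\ge1}\bigl(ux_i\otimes\xi_i\varphi-(-1)^nx_iu\otimes\varphi\xi_i\bigr).$$
Up to sign, this is the complex obtained by applying $\operatorname{Hom}_B(-,I)$ to the resolution $B\otimes A_\bullet^*\otimes N$ of (K2). Here $N$ and $I$ are regarded only as graded $B$-modules. Since $I$ is injective, this complex is exact at $s>0$, and its cycles at $s=0$ are $\operatorname{Hom}_B(N,I)$.

Let $f\in\mathcal H_b$ with $Df\in\operatorname{Hom}_B(N,I)$. Since $Df$ has order at most $0$, the leading term of $f$ is a $\sigma$-cycle. If $f$ has positive order, we can therefore lower its order by subtracting a boundary in $\mathcal H_b$. After finitely many steps, $f$ has order at most $0$ and is a $\sigma$-cycle. Then $f\in\operatorname{Hom}_B(N,I)$. ∎

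*Proof of Theorem A.* The remaining argument is formal, as in [F1, §4.4]. By Proposition 3.1, $F$ sends $\mathcal S^\perp$ into $(F\mathcal S)^\perp$. By (1), $G$ sends $(F\mathcal S)^\perp$ into $\mathcal S^\perp$. Hence the functors, the unit $\eta$ and the counit $\varepsilon$ descend to the quotients.

Let $N\in\mathcal S$. Under (1), the map $\operatorname{Hom}_B(N,\eta_I)$ is the map of Proposition 3.1. So the cone of $\eta_I$ lies in $\mathcal S^\perp$.

The identity $G(\varepsilon_P)\circ\eta_{GP}=\mathrm{id}$ now shows that $\operatorname{Hom}_B(N,G\varepsilon_P)$ is a quasi-isomorphism. By (1), the cone of $\varepsilon_P$ lies in $(F\mathcal S)^\perp$. Thus $\eta$ and $\varepsilon$ are invertible in the quotients. ∎

Both proofs apply in the graded setting. All the complexes used respect the additional grading, and all lifts can be chosen homogeneous.

## 4. Reduction to modules of finite regularity

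The essential point of the next lemma is that $m$ does not depend on $j$.

**Lemma 4.1.** *Let $\Lambda$ be a balanced Koszul algebra. There are integers $m\ge0$ and $h\ge1$ with the following property. Let $Y$ be a complex of finitely generated graded free $\Lambda$-modules, with $Y_q$ generated in degree $q$ and $Y_q=0$ for $q<0$. Then for every $j\ge0$ the projection*
$$\tau_{\le j+h}Y\to\tau_{\le j}Y$$
*factors, in the bounded derived category of finitely generated graded modules, through a complex $X$ with $\operatorname{reg}X\le m$.*

*Proof.* Let $\delta$ be the cohomological dimension of $\Gamma_{\mathfrak m}$. Put $h=\delta+1$ and $m=\max(0,\operatorname{CMreg}\Lambda)$. Write $n=j+h$ and $Y'=\tau_{\le n}Y$. We use cohomological degrees $H^i=H_{-i}$ in this proof.

The terms $Y_{n-1},\dots,Y_0$ form a subcomplex of $Y'$. It is an iterated extension of complexes $\Lambda(-q)[q]$, so its $\operatorname{CMreg}$ is at most $m$. The quotient is a single module in cohomological degree $-n$. The local cohomology of this quotient vanishes in degrees $i>\delta-n=-j-1$. Hence
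$$H^i_{\mathfrak m}(Y')^l=0\quad\text{if }i\ge-j\text{ and }i+l>m.\tag{7}$$

Let $T$ be the canonical truncation of $R\Gamma_{\mathfrak m}Y'$ to cohomological degrees $\le-j-1$. Let $X'$ be the cone of the composite $T\to R\Gamma_{\mathfrak m}Y'\to Y'$. The cohomology of $T$ is bounded and torsion, so $R\Gamma_{\mathfrak m}T\cong T$. Therefore $H^i_{\mathfrak m}(X')$ equals $H^i_{\mathfrak m}(Y')$ for $i\ge-j$ and is zero otherwise. By (7), $\operatorname{CMreg}X'\le m$.

The cohomology of $X'$ need not be finitely generated, so we modify it. Let $T_+\subset T$ be the subcomplex in internal degrees $\ge0$, and put
$$X=\operatorname{cone}(T_+\to Y').$$
By (B1), $T_+$ has finite-dimensional total cohomology. So $X$ has bounded, finitely generated cohomology. As $\Lambda$ is noetherian, $X$ lies in the required derived category.

The octahedral axiom gives a triangle $T/T_+\to X\to X'\to$. The cohomology of $T/T_+$ is torsion and lies in negative cohomological and negative internal degrees. Hence $\operatorname{CMreg}X\le m$, and (B3) gives $\operatorname{reg}X\le m$.

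Finally, $T_+$ has cohomology only in degrees $\le-j-1$, while $\tau_{\le j}Y$ has cohomology only in degrees $\ge-j$. So the composite $T_+\to Y'\to\tau_{\le j}Y$ is zero. Thus $Y'\to\tau_{\le j}Y$ factors through $X$. ∎

**Proposition 4.2.** *Let $\Lambda,\Delta$ be dual Koszul algebras, at least one of them balanced. Let $\Phi$ be an exact contravariant functor from all graded left $\Delta$-modules to complexes of vector spaces, taking direct sums to products. If $\Phi(N)$ is acyclic for every $N$ of finite regularity, then it is acyclic for every finitely generated $N$. The same holds for right modules.*

*Proof.* The statement for right modules follows by passing to opposite algebras. If $\Delta$ is balanced, every finitely generated module has finite regularity by (B3). So assume that $\Lambda$ is balanced, and take $m,h$ from Lemma 4.1.

Since $\Phi$ is exact, totalization extends it to a triangle functor on the bounded derived category $D^b(\operatorname{Gr}\Delta)$ of all graded modules. This functor vanishes on bounded complexes of modules of finite regularity.

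Let $N$ be finitely generated. After shifting the gradings in $N$ and in $\Phi$, we may assume that $N^q=0$ for $q<0$. Put $Y=C_\Delta(N)$.

The complexes $C_\Lambda(\tau_{\le j}Y)$ form an increasing sequence of subcomplexes of $C_\Lambda(Y)$. Their union is $C_\Lambda(Y)$, because $\tau_{\le j}Y$ agrees with $Y$ in degrees less than $j$. For $i\ge0$ set
$$W^{[i]}=\tau_{\le m}\,C_\Lambda(\tau_{\le ih}Y).$$
All these complexes lie in homological degrees $0,\dots,m$. By (K2),
$$\varinjlim W^{[i]}=\tau_{\le m}C_\Lambda C_\Delta(N)\simeq N.\tag{8}$$

By Lemma 4.1 and (K1), each map $W^{[i]}\to W^{[i+1]}$ factors in $D^b(\operatorname{Gr}\Delta)$ through a complex $\tau_{\le m}C_\Lambda(X)$. Here $X$ is a bounded complex of finitely generated modules with $\operatorname{reg}X\le m$.

The terms $C_\Lambda(X)_r$ are finitely generated free modules and vanish for $r\ll0$. They are generated in degrees at most $r+b$, for a constant $b$ depending on $X$. By (K1), $C_\Lambda(X)$ is exact in degrees greater than $m$. Its terms in degrees $\ge m$ therefore form a free resolution of $\operatorname{coker}\partial_{m+1}$, which shows that this cokernel has finite regularity.

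So $\tau_{\le m}C_\Lambda(X)$ is a bounded complex of modules of finite regularity, and $\Phi$ vanishes on it. It follows that every map $H^*\Phi(W^{[i+1]})\to H^*\Phi(W^{[i]})$ is zero.

Now apply $\Phi$ to the exact sequence of bounded complexes
$$0\to\bigoplus_iW^{[i]}\xrightarrow{1-\mathrm{shift}}\bigoplus_iW^{[i]}\to\varinjlim W^{[i]}\to0 .$$
The first map induces the identity of $\prod_iH^*\Phi(W^{[i]})$. By (8), $\Phi(N)$ is acyclic. ∎

## 5. Proof of Theorem B

The next two lemmas hold for every $A$ and $U$.

**Lemma 5.1.** *If $P\in(F\mathcal R)^\perp$, then $\overline M\otimes_UP$ is acyclic for every graded right $R$-module $M$ of finite regularity.*

*Proof.* Choose $e\ge\operatorname{reg}M$. The complex $C_R(M^{\ge e})$ is obtained from $C_R(M)$ by deleting the terms in degrees below $e$. So it has homology only in degree $e$. By (K1), the $s$-th term of the minimal free resolution of $M^{\ge e}$ is generated in degree $e+s$.

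Place this resolution in homological degrees $\ge e$. By (K3) it is $C_E(N)$ for an admissible $E$-module $N$. By (K1), $\operatorname{reg}_EN\le e$, so $N\in\mathcal R$ by (5).

Since $M/M^{\ge e}$ is finite-dimensional, $\overline{M^{\ge e}}=\overline M$. By (4), $Y=\operatorname{Hom}_U(FN,U)$ is a shifted resolution of $\overline M$ by finitely generated free modules.

The complex $\operatorname{Hom}_U(FN,P)$ is the product totalization of the double complex $Y_q\otimes_UP^p$. Each augmented row
$$\cdots\to Y_{e+1}\otimes_UP^p\to Y_e\otimes_UP^p\to\overline M\otimes_UP^p\to0$$
is exact. So the augmented product totalization is acyclic: a preimage of a cycle is constructed one component at a time, starting from the right end of the rows.

Hence $\overline M\otimes_UP$ is quasi-isomorphic to a shift of $\operatorname{Hom}_U(FN,P)$, which is acyclic. ∎

**Lemma 5.2.** *Let $I\in K(\operatorname{Inj}B)$. If $\operatorname{Hom}_B(N,I)$ is acyclic for every finitely generated cdg-module $N$, then $I$ is contractible.*

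*Proof.* By Zorn's lemma there is a maximal pair $(N,s)$, where $N\subset I$ is a cdg-submodule and $s\in\operatorname{Hom}_B^{-1}(N,I)$ is a null-homotopy of its inclusion.

Suppose that $N\ne I$. Choose a cdg-submodule $N'\supsetneq N$ with $N'/N$ finitely generated, and let $\iota:N'\to I$ be the inclusion. By injectivity, $s$ extends to some $s'\in\operatorname{Hom}_B^{-1}(N',I)$.

The element $\iota-Ds'$ is a cycle of $\operatorname{Hom}_B(N'/N,I)$, so it equals $Ds''$ for some $s''$ in that complex. The pair $(N',s'+s'')$ contradicts maximality. ∎

*Proof of Theorem B.* By Theorem A it suffices to show that $\mathcal R^\perp=0$ and $(F\mathcal R)^\perp=0$. By (B2), one of the dual Koszul algebras $R,E$ is balanced. So Proposition 4.2 applies to modules over either of them.

Let $I\in\mathcal R^\perp$. The functor $\operatorname{Hom}_B(-,I)$ on graded left $E$-modules is exact and takes sums to products. By (5), its value on each module of finite regularity is acyclic. By Proposition 4.2 and Lemma 5.2, $I$ is contractible.

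Let $P\in(F\mathcal R)^\perp$. By Lemma 5.1, Proposition 4.2 applies to the functor
$$M\mapsto\operatorname{Hom}_k(\overline M\otimes_UP,k)$$
on graded right $R$-modules. So $L\otimes_UP$ is acyclic for every finitely generated right $U$-module $L$. By (N), $P$ is contractible.

*The graded setting.* Here we use the pair $(A,B)$ in place of $(R,E)$.

Regard $I\in\mathcal R^\perp$ as a complex of injective graded $B$-modules. Apply Proposition 4.2 to the functor $N\mapsto\operatorname{Hom}_{\operatorname{Gr}B}(N,I)$. It shows that this complex is acyclic for every finitely generated graded $B$-module $N$. Thus $I$ is exact, and each of its modules of cycles $Z$ satisfies $\operatorname{Ext}^1_{\operatorname{Gr}B}(N,Z)=0$ for all such $N$. By Baer's criterion the cycles are injective, so $I$ is contractible.

Let $P\in(F\mathcal R)^\perp$. The proof of Lemma 5.1, with $(A,B)$ in place of $(R,E)$ and the bars omitted, shows that $M\otimes_AP$ is acyclic in each internal degree whenever $M$ has finite regularity. By Proposition 4.2 and filtered colimits, the same holds for every graded $M$. So $P$ is exact and its cycles are flat as graded modules, hence flat. By (N), $P$ has a contracting homotopy. Its component of internal degree zero is a graded contracting homotopy. ∎

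**Corollary 5.3.**

1. *Under the hypothesis of Theorem B, the null system $\mathcal N$ of [BCG] is equivalent to the homotopy category of acyclic complexes of projective $U$-modules.*
2. *If $A$ is balanced, then $K(\operatorname{Inj}B)$ is compactly generated. Its category of compact objects is equivalent to $D^b(\operatorname{mod}\text{-}U)^{\mathrm{op}}$, where $\operatorname{mod}\text{-}U$ denotes finitely generated right modules.*
3. *Every nonzero finitely generated commutative $k$-algebra $U$ has a filtration to which Theorem B and part 2 apply.*

*Proof.* For part 1, Proposition 3.1 with $N=k$ gives $\operatorname{Hom}_B(k,I)\simeq FI$.

For part 2, $U$ is noetherian. The corresponding statement for $K(\operatorname{Proj}U)$ is a theorem of Jørgensen [J2] and Neeman [Ne, Proposition 7.14].

For part 3, filter $U$ by degree in a finite set of generators. For large $e$, the $e$-th Veronese subalgebra of the Rees algebra is Koszul [Ba]. It is the Rees algebra of the filtration $(U_{\le en})_n$. The associated graded algebra of this filtration is its quotient by a non-zero-divisor of degree one. So it is commutative and Koszul [PP, Chapter 2, §5]. ∎

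The general compact generation theorem for $K(\operatorname{Inj}B)$ in [PS] assumes that $B$ is graded coherent. Part 2 makes no such assumption.

**Example 5.4.** Let $U=A=k[x,y]/(y^2)$. Let $T$ be the exact complex
$$\cdots\to A(-1)\xrightarrow{y}A\xrightarrow{y}A(1)\to\cdots,$$
and let $P$ be the mapping telescope of $T\xrightarrow{x}T(1)\xrightarrow{x}T(2)\to\cdots$. Then $P$ is a complex of graded free modules. For every module $L$,
$$H^*(L\otimes_AP)=H^*(L\otimes_AT)[x^{-1}].$$

This vanishes for $L=A$ and for $L=k$. So $P$ is zero in $D(A)$ and in Fløystad's quotient category [F1, §5.2]. For $L=A/(y)$ it equals $k[x,x^{-1}]$ in every degree, so $P$ is not contractible.

The Problem in [F1, §5.3] asks whether acyclicity of $P$ and $k\otimes_UP$ forces a complex $P$ of free modules to be contractible. This example shows that it does not.

## 6. Proofs of Theorems C and D

In the following lemma $U=A$ is any Koszul algebra. Call a complex $X$ of graded right $A$-modules *minimal* if $\partial X\subset XA_{>0}$.

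**Lemma 6.1.** *Let $\phi:Z\to X$ be a map of minimal complexes of graded right $A$-modules, both zero in negative homological degrees. Assume that each $Z_n$ is finitely generated and free, and that $H_n(X)=0$ for $n>0$. Suppose that $P=\operatorname{Hom}_A(Z,A)$ is a homotopy retract of $FN$ for some dg-module $N$, by maps that need not be homogeneous.*

*Then there is an integer $b$ such that, for all $n$, the image of $Z_n\otimes_Ak\to X_n\otimes_Ak$ lies in internal degrees at most $n+b$.*

*Proof.* The image of $P^n$ in $A\otimes N^n$ involves only a finite-dimensional subspace of $N^n$. Replace $N$ by the dg-submodule generated by these subspaces. Then $N$ is admissible and zero in negative degrees, and $P$ is still a homotopy retract of $FN$.

Dualizing gives chain maps
$$Z\xrightarrow{\alpha}Y\xrightarrow{\beta}Z,\qquad\beta\alpha\simeq\mathrm{id}.$$
Here $Y_n=V_n\otimes A$ with $V_n=(N^n)^*$, and $\partial V_n\subset V_{n-1}\otimes(A_0\oplus A_1)$.

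Put $\psi=\phi\beta$. Choose $b$ so that $\psi_0(V_0)$ lies in internal degrees at most $b$. We construct a chain map $\psi':Y\to X$ with $\psi'_0=\psi_0$ and with $\psi'_n(V_n)$ in degrees at most $n+b$.

Suppose that $\psi'_{n-1}$ is defined, and let $w$ be a basis element of $V_n$. The element $\psi'_{n-1}(\partial w)$ lies in degrees at most $n+b$. It is a boundary: for $n=1$ it equals $\partial\psi_1(w)$, and for $n>1$ it is a cycle of positive homological degree. The differential of $X$ is homogeneous, so this element has a preimage in degrees at most $n+b$. Define $\psi'_n(w)$ to be such a preimage.

By the comparison theorem, $\psi'\simeq\psi$. Hence $\phi\simeq\psi'\alpha$. As $Z$ and $X$ are minimal, homotopic maps $Z\to X$ become equal after applying $-\otimes_Ak$. So the image of $\phi_n\otimes_Ak$ is contained in the image of $\psi'_n(V_n)$ in $X_n\otimes_Ak$. ∎

*Proof of Theorem C.* Let $S=k[x]$. Let $M=Sy\oplus Sz$ be the $S$-bimodule that is free on $y,z$ as a left module, with right action given by $yx=xy$ and $zx=0$. The square-zero extension $S\oplus M$ satisfies the relations of $A$, so it is a quotient of $A$.

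Order words by degree and then lexicographically, with $x<y<z$. The leading words of the relations are $yx,zx,y^2,yz,zy,z^2$. The words avoiding these are $x^i$, $x^iy$ and $x^iz$. They span $A$ and are linearly independent in $S\oplus M$.

Hence $A=S\oplus M$, and the relations form a quadratic Gröbner basis. So $A$ is Koszul by Priddy's theorem [PP, Chapter 4]. It is left noetherian because it is a finite left $S$-module. It satisfies the identity $[u_1,u_2][u_3,u_4]=0$, because $A/M$ is commutative and $M^2=0$.

Write $M^{\otimes n}$ for the tensor power over $S$. For $n\ge0$ put
$$X_n=M^{\otimes n}\otimes_SA,\qquad\partial(m_1\otimes\cdots\otimes m_n\otimes u)=m_1\otimes\cdots\otimes m_{n-1}\otimes m_nu .$$
We have $X_n=M^{\otimes n}\oplus M^{\otimes(n+1)}$. For $n\ge1$, the differential maps the first summand isomorphically onto the second summand of $X_{n-1}$, and it kills the second summand. So $X$ is a complex, exact in positive degrees. It is minimal because $M\subset A_{>0}$.

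The element $a=x(y+z)$ lies in $M$ and has degree two, so $a^2=0$. Let $Z_n=A(-2n)$ for $n\ge0$, with differential given by left multiplication by $a$. Then $\operatorname{Hom}_A(Z,A)$ is the complex in the theorem. The formula
$$\phi_n(u)=a^{\otimes n}\otimes u$$
defines a chain map $\phi:Z\to X$.

Let $n\ge1$. The module $X_n\otimes_Ak=M^{\otimes n}\otimes_Sk$ has the direct summand
$$(Sy)^{\otimes(n-1)}\otimes_SSz\otimes_Sk .$$
Since $zx=0$, this summand is the free left $S$-module on $y\otimes\cdots\otimes y\otimes z$. Since $yx=xy$, the component of $a^{\otimes n}$ in it is
$$xy\otimes\cdots\otimes xy\otimes xz=x^n\,(y\otimes\cdots\otimes y\otimes z)\ne0 .$$

So the image of $\phi_n\otimes_Ak$ is nonzero in degree $2n$ for every $n$. No integer $b$ satisfies $2n\le n+b$ for all $n$. By Lemma 6.1, $\operatorname{Hom}_A(Z,A)$ is not a homotopy retract of any $FN$.

This is a complex of graded free modules, and a graded retraction would also be an ungraded one. So $F$ is not essentially surjective in either setting. ∎

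*Proof of Theorem D.* (1)⇒(2). Let $L$ be a finitely generated right $U$-module. Write $L=\overline M$, with $M$ finitely generated and without $t$-torsion. Then $\operatorname{Tor}^R(M,k)=\operatorname{Tor}^A(M/Mt,k)$, so $M$ has finite regularity.

Lemma 5.1 and (N) now give $(F\mathcal R)^\perp=0$. By the proof of Theorem A, the cone of every counit $FGP\to P$ lies in this subcategory. So the counit is invertible, and $G$ is fully faithful.

(2)⇒(3) is immediate.

(3)⇒(1). Let $Z$ be the minimal free resolution of a finitely generated graded right module $L$. Its terms are finitely generated because $A$ is right noetherian. Put $P=\operatorname{Hom}_A(Z,A)$. Since $G$ is fully faithful, $P\simeq FGP$. Lemma 6.1, applied to the identity of $Z$, shows that $\operatorname{Tor}_n^A(L,k)$ lies in degrees at most $n+b$ for all $n$. Hence $\operatorname{reg}L\le b$. ∎

## References

[AE] L. Avramov, D. Eisenbud, *Regularity of modules over a Koszul algebra*, J. Algebra 153 (1992).

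[AZ] M. Artin, J. J. Zhang, *Noncommutative projective schemes*, Adv. Math. 109 (1994).

[Ba] J. Backelin, *On the rates of growth of the homologies of Veronese subrings*, in Lecture Notes in Math. 1183, Springer, 1986.

[BCG] G. Bellamy, S. Castellan, I. Goodbody, *Non-homogeneous Koszul duality in representation theory*, arXiv:2511.05140.

[BGS] A. Beilinson, V. Ginzburg, W. Soergel, *Koszul duality patterns in representation theory*, J. Amer. Math. Soc. 9 (1996).

[Bo] A. M. Bouhada, *Koszul duality for coherent sheaves*, arXiv:2607.14299.

[F1] G. Fløystad, *Koszul duality and equivalences of categories*, arXiv:math/0012264.

[F2] G. Fløystad, *Describing coherent sheaves on projective spaces via Koszul duality*, arXiv:math/0012263.

[J1] P. Jørgensen, *Linear free resolutions over non-commutative algebras*, Compos. Math. 140 (2004); arXiv:math/0307304.

[J2] P. Jørgensen, *The homotopy category of complexes of projective modules*, Adv. Math. 193 (2005).

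[Ne] A. Neeman, *The homotopy category of flat modules, and Grothendieck duality*, Invent. Math. 174 (2008).

[P1] L. Positselski, *Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence*, Mem. Amer. Math. Soc. 212 (2011); arXiv:0905.2621.

[P2] L. Positselski, *Relative nonhomogeneous Koszul duality*, arXiv:1911.07402.

[PP] A. Polishchuk, L. Positselski, *Quadratic Algebras*, University Lecture Series 37, Amer. Math. Soc., 2005.

[PS] L. Positselski, J. Šťovíček, *Coderived and contraderived categories of locally presentable abelian DG-categories*, arXiv:2210.08237.

[VdB] M. Van den Bergh, *Existence theorems for dualizing complexes over non-commutative graded and filtered rings*, J. Algebra 195 (1997).

[Ya] K. Yanagawa, *Linearity defect and regularity over a Koszul algebra*, arXiv:0707.1134.
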